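\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\underline{1}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ch}{\operatorname{ch}}

\title[Vertex operator algebras with Asaeda--Haagerup fusion rules]{Rational Vertex Operator Algebras\\ with Asaeda--Haagerup Fusion Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 18M20, 46L37, 81T40}

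\begin{document}

\begin{abstract}
For every positive multiple $N$ of $4$, we construct a simple, self-contragredient, non-negatively graded, rational and $C_2$-cofinite vertex operator algebra $\mathcal{V}_N$ of central charge $-10N$, and we compute the modular data of its $N^2+6$ simple modules. For $N=4$, this is a Galois conjugate of the modular data of the Drinfeld center of the Asaeda--Haagerup subfactor. In particular, the $22$ simple $\mathcal{V}_4$-modules have exactly the fusion rules of that center. We obtain $\mathcal{V}_N$ by gluing a lattice algebra to a cycle of $N+1$ Virasoro algebras with irrational parameters. The commutant of the lattice algebra is strongly rational of CFT type and has the same module category up to a pointed factor. These algebras are not unitary, but Galois conjugation turns their module categories into an infinite series of pseudo-unitary modular tensor categories whose first member has the Asaeda--Haagerup modular data.
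\end{abstract}

\maketitle

\section{Introduction}

The Haagerup and Asaeda--Haagerup subfactors \cite{AH} were the first finite-depth subfactors with no apparent origin in groups or quantum groups. Their Drinfeld centers are therefore basic test cases for the reconstruction problem, which asks which modular tensor categories come from rational vertex operator algebras (VOAs) \cite{EG}. The Haagerup center has recently been realized. For the Asaeda--Haagerup center, as far as we know, no rational VOA was available even at the level of fusion rules. Our main result is the construction of a rational $C_2$-cofinite VOA whose modular data is Galois conjugate to that of the Asaeda--Haagerup center.

We begin with what is known in the Haagerup case. Evans and Gannon \cite{EG} described its modular data by grafting together two finite quadratic groups of orders $9$ and $13$, and they predicted a VOA of central charge $8$. Constructions of such a VOA were given in October 2026 by Jiao, Riesen \cite{Ri} and T.-C.~Huang \cite{TCH}; see \cite{DJX} for a comparison. Non-unitary versions of the data appear in work of Gang and Kim \cite{GK}, and related data had been attached to torus bundles in \cite{CQW}. Evans \cite{Ev} realized the first cases of the Gang--Kim data using Flohr's extensions of the Virasoro algebra \cite{Fl}, and he proposed gluing longer cycles of Virasoro algebras. Evans and Riesen \cite{ER} proved strong rationality for the cycles with gluing numbers $(m+2,2,\ldots,2)$ and used them to realize untwisted Haagerup--Izumi centers. Their paper is the closest predecessor of ours. The gluing of open chains goes back to \cite{BFL,CG,FG}.

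The Asaeda--Haagerup center lies outside the odd-order Haagerup--Izumi series. Its modular data was computed by Grossman and Izumi \cite{GI1}, following \cite{GIS}, and it is built from quadratic groups of orders $16$ and $17$. The elements of order $2$ in the first group each contribute a pair of simple objects. Grossman and Izumi also proposed infinite families of potential modular data that generalize this example \cite{GI2}.

In Section~\ref{sec:forms}, we write down such a family, indexed by the positive multiples $N$ of $4$, and we extract its two quadratic groups from the cycle
\[
(N+1,\,3,\,\underbrace{2,\ldots,2}_{N-2},\,3).
\]
In Section~\ref{sec:alg}, we use canonical algebras in braided tensor categories \cite{CKM2} to build a VOA $\mathcal{V}_N$ from this cycle. We show in Section~\ref{sec:C2} that it is $C_2$-cofinite. The argument has the same two steps as in \cite{ER}: the $C_2$-algebra is finite over the Virasoro classes, and the values of these classes can be transported around the cycle.

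Rationality takes more work, because we cannot assume that the Virasoro algebras act semisimply on modules. In Section~\ref{sec:four}, we obtain constraints on an arbitrary module from the monodromy of a pair of hypergeometric equations. In Section~\ref{sec:rat}, these constraints determine the possible simple modules and exclude all but one kind of extension. The remaining kind cannot be seen by the Zhu algebra of $\mathcal{V}_N$, so McRae's criterion \cite{McR2} gives rationality. Finally, in Section~\ref{sec:mod}, we compute the modular data. The main results are Theorem~\ref{thm:main} and Corollary~\ref{cor:AH}. None of our arguments uses a computer.

We should be clear about the scope of these results. We realize a non-unitary Galois conjugate of the Asaeda--Haagerup modular data. We do not construct a unitary realization, and we do not prove that the equality of modular data comes from an equivalence of categories.

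\section{Some quadratic forms and modular data}\label{sec:forms}

Fix $N\in4\Z_{>0}$. Let $H=(\Z/N)^2$ and $\Gamma=\Z/(N^2+1)$. For a unit $a\in\Gamma$, consider the $\Q/\Z$-valued quadratic forms
\[
q(x,y)=\frac{xy}{N}\quad\text{on }H,\qquad q(l)=\frac{al^2}{N^2+1}\quad\text{on }\Gamma,
\]
and put $b(g,g')=q(g+g')-q(g)-q(g')$. We use $N^2+6$ symbols: $\mathbf{1}$ and $\Pi$; then $X_g=X_{-g}$ for $g\in H$ with $2g\neq0$; then $X_f^{\pm}$ for the three elements $f\in H$ of order $2$; and finally $Y_l=Y_{-l}$ for $0\neq l\in\Gamma$. For $\delta=\pm(N^2+1)^{-1/2}$, let $\mathbf{M}_N(a,\delta)$ denote the following pair of matrices $(S,T)$. The matrix $T$ is diagonal, with entries $e^{2\pi\ii q(g)}$ at $X_g$, $e^{2\pi\ii q(l)}$ at $Y_l$, and $1$ elsewhere. The matrix $S$ is symmetric, with
\begin{equation}\label{eq:S}
\begin{gathered}
S_{\mathbf1,\mathbf1}=S_{\Pi,\Pi}=\tfrac12\bigl(\tfrac1N+\delta\bigr),\qquad
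S_{\mathbf1,\Pi}=\tfrac12\bigl(\tfrac1N-\delta\bigr),\qquad
S_{\Pi,Y_l}=-S_{\mathbf1,Y_l}=\delta,\\
S_{\mathbf1,X_g}=S_{\Pi,X_g}=\tfrac1N,\qquad
S_{\mathbf1,X_f^\pm}=S_{\Pi,X_f^\pm}=\tfrac1{2N},\qquad
S_{X_f^s,X_{f'}^{s'}}=\tfrac1{2N}+\tfrac{ss'}2\delta_{f,f'},\\
S_{X_g,X_{g'}}=\tfrac2N\cos2\pi b(g,g'),\qquad
S_{X_g,X_f^\pm}=\tfrac1N\cos2\pi b(g,f),\qquad
S_{Y_l,Y_{l'}}=2\delta\cos2\pi b(l,l'),
\end{gathered}
\end{equation}
and with all entries between an $X$ and a $Y$ equal to $0$.

\begin{Theorem}[\cite{GI1}]\label{thm:GI}
The Drinfeld center of the Asaeda--Haagerup fusion categories has modular data $\mathbf{M}_4(3,-1/\sqrt{17})$.
\end{Theorem}

Now put $n=N+1$, and define $k_i$ for $i\in\Z/n$ by
\[
k_0=N+1,\qquad k_1=k_N=3,\qquad k_2=\cdots=k_{N-1}=2.
\]
Thus $\sum_ik_i=3n$.

\begin{Lemma}\label{lem:t}
There are irrational numbers $t_i\in(0,1)$, $i\in\Z/n$, such that $t_i^{-1}+t_{i+1}=k_i$.
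\end{Lemma}
\begin{proof}
Each map $t\mapsto(k_i-t)^{-1}$ sends $[0,1]$ into $(0,1]$ and $[0,1)$ into $(0,1)$, and the map for $i=0$ sends $[0,1]$ into $(0,1)$. A fixed point of the composition around the cycle gives numbers $t_i\in(0,1)$. If $t_{i+1}=u/v$ in lowest terms, then $t_i=v/(k_iv-u)$ has a larger denominator. This cannot continue around a cycle, so the $t_i$ are irrational.
\end{proof}

We say that a sequence $r=(r_i)_{i\in\Z}$ of rational numbers has \emph{sign} $\epsilon=\pm$ if $r_{i+n}=\epsilon r_i$. We identify it with the vector $(r_0,\ldots,r_N)$, so the all-ones vector $\one$ and the standard basis vectors $e_i$ make sense for either sign. Define
\[
(Kr)_i=k_ir_i-r_{i-1}-r_{i+1},\qquad
Q(r)=r\cdot Kr=\sum_i(r_i-r_{i-1})^2+\sum_i(k_i-2)r_i^2,
\]
where sums run over one period. The form $Q$ is positive definite for both signs, and $Q(\one)=n$ for sign $+$. We call $r$ a \emph{label} if $Kr$ is integral. A label with two consecutive integer entries is integral. For integral $r$, the class of $Q(r)$ modulo $4$ depends only on the image of $r$ in $\F_2^n$, and not on the sign.

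Define a surjection $\gamma\colon\F_2^n\to\F_2^{N-1}$ by $\gamma(x)_j=x_0+x_j+x_{j+1}$ for $1\leq j\leq N-1$. Let $Z\cong\F_2^2$ be its kernel, and write $|\cdot|$ for Hamming weight.

\begin{Lemma}\label{lem:gamma}
For $x\in\{0,1\}^n$ of sign $+$, we have $Q(x)\geq|\gamma(x)|$ and $Q(x)\equiv-|\gamma(x)|\pmod4$. Consequently $x\cdot Ky\equiv\gamma(x)\cdot\gamma(y)\pmod2$, and $Z$ is the kernel of $K$ modulo $2$.
\end{Lemma}
\begin{proof}
Let $d$ be the number of $j\in\{1,\ldots,N-1\}$ with $x_j\neq x_{j+1}$, so that $d\equiv x_1+x_N\pmod2$. If $x_0=0$, then $Q(x)=d+2(x_1+x_N)$ and $|\gamma(x)|=d$. If $x_0=1$, then $Q(x)=N+1+d$ and $|\gamma(x)|=N-1-d$. This proves the first assertion, and the second follows by polarization.
\end{proof}

Let $D_\epsilon$ be the group of labels of sign $\epsilon$ modulo integral sequences, with the quadratic form $Q\bmod\Z$. By Lemma~\ref{lem:gamma}, its $2$-torsion subgroup is $D_\epsilon[2]=\{z/2\mid z\in Z\}$, and $Q$ descends to $D_\epsilon/D_\epsilon[2]$.

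\begin{Lemma}\label{lem:disc}
As quadratic groups, $D_+/D_+[2]\cong H$ and $D_-/D_-[2]\cong\Gamma$ with $a=N^2/2$. In particular, $|D_+|=4N^2$ and $|D_-|=4(N^2+1)$.
\end{Lemma}
\begin{proof}
Every class has a representative $g$ with $(Kg)_i=0$ for $1\leq i\leq N-1$. Such a sequence has the form
\[
g_0=2u-v,\qquad g_j=u+(j-1)v\quad(1\leq j\leq N),
\]
and its class corresponds to $(u,v)\in(\Q/\Z)^2$.

For sign $+$, we have $(Kg)_0=2N(u-v)$ and $(Kg)_N=2Nv$. Thus $D_+\cong(\Z/2N)^2$, with coordinates $x=2Nu$ and $y=2N(u-v)$. Since $4\mid N$,
\[
Q(g)=\frac{xy}N+\frac{(x-y)^2}2\equiv\frac1N\Bigl(x+\frac N2y\Bigr)\Bigl(y+\frac N2x\Bigr)\pmod\Z.
\]
The two factors on the right are coordinates on $(\Z/N)^2$, which proves the first isomorphism.

For sign $-$, we have $(Kg)_0=2(N+1)u-2v$ and $(Kg)_N=4u+2(N-1)v$, so $|D_-|=4(N^2+1)$. The class with $u=1/(2N^2+2)$ and $v=(N+1)u$ has order $2(N^2+1)$, so it generates $D_-/D_-[2]$. It satisfies $Q(g)=g_N=N^2u$.
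\end{proof}

\section{Canonical algebras and vertex operator algebras}\label{sec:alg}

Let $\mathrm{Vir}_i$ be the Virasoro VOA of central charge $c_i=13-6t_i-6t_i^{-1}$, with conformal vector $\omega_i$ and modes $L^{(i)}_m$. Then $R=\bigotimes_i\mathrm{Vir}_i$ has central charge $-5n$. For $(a,b)\in\Q^2$, put
\[
h_i(a,b)=\frac{(at_i-b)^2-(t_i-1)^2}{4t_i}.
\]
Since $t_i$ is irrational, $h_i(a,b)$ determines $(a,b)$ up to an overall sign. For a sequence $r$ of either sign, write $h(r)=(h_i(r_{i-1},r_i))_{i\in\Z/n}$. Lemma~\ref{lem:t} gives
\begin{equation}\label{eq:wt}
\sum_ih_i(r_{i-1},r_i)=\frac{Q(r)-n}4.
\end{equation}

For $a,b\in\Z_{>0}$, let $\cL_i(a,b)$ be the simple $\mathrm{Vir}_i$-module of lowest weight $h_i(a,b)$. The corresponding Verma module has length $2$, and its simple submodule has lowest weight $h_i(a,-b)$. All other Verma modules are simple \cite{FF}. By \cite{CJORY}, the finite-length modules with composition factors $\cL_i(a,b)$ form a semisimple rigid braided tensor category $\cO_i$. In this category, $\cL_i(a,1)\boxtimes\cL_i(1,b)\cong\cL_i(a,b)$, and each of the families $\cL_i(a,1)$ and $\cL_i(1,b)$ has the fusion rules of $\mathfrak{sl}_2$. For $r\in\Z_{>0}^n$ of sign $+$, put
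\[
\cL(r)=\bigotimes_i\cL_i(r_{i-1},r_i),
\]
and let $\Phi_r$ be a lowest weight vector of $\cL(r)$.

We also need the lattice VOA $V_\Lambda$ for $\Lambda=\sqrt2\,\Z^{N-1}$. We shift its conformal vector by $\varrho=(1,\ldots,1)/\sqrt2$ as in \cite{DM}, so that $e^\alpha$ has weight $\frac12(|\alpha-\varrho|^2-|\varrho|^2)$ and the central charge is $-5(N-1)$. Its simple modules are $\cF_\xi=V_{\Lambda+\xi/\sqrt2}$ for $\xi\in\F_2^{N-1}$. They are self-contragredient because $2\varrho\in\Lambda$, and $\cF_\xi$ has lowest weight $-|\xi|/4$. The shift changes neither $L_{-1}$ nor the intertwining operators. So the braiding of $\cF_\xi$ with itself is the usual scalar $\ii^{|\xi|}$, and its monodromy with $\cF_{\xi'}$ is $(-1)^{\xi\cdot\xi'}$.

\begin{Proposition}\label{prop:exist}
The $R\otimes V_\Lambda$-module
\[
\mathcal{V}_N=\bigoplus_{r\in\Z_{>0}^n}\cL(r)\otimes\cF_{\gamma(r-\one)}
\]
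has the structure of a simple, self-contragredient, $\Z_{\geq0}$-graded VOA of central charge $-10N$. Every component of its vertex operator that is allowed by the fusion rules is non-zero.
\end{Proposition}
\begin{proof}
A semisimple rigid braided category with $\mathfrak{sl}_2$ fusion rules is a Temperley--Lieb category. It is determined by the eigenvalue $A$ of the braiding on the non-trivial summand of the square of its generator: the hexagon axioms force the braiding to be $A\,\mathrm{Id}+A^{-1}\,\mathrm{coev}\circ\mathrm{ev}$ and the loop value to be $-A^2-A^{-2}$ (see \cite{FK}). Reversing the braiding inverts $A$. By skew-symmetry of intertwining operators, $\cL_i(2,1)$ has
\[
A=e^{\pi\ii(h_i(3,1)-2h_i(2,1))}=e^{\pi\ii t_i/2},
\]
and similarly $\cL_i(1,2)$ has $A=e^{\pi\ii/(2t_i)}$. Lemma~\ref{lem:gamma} then shows that $\cL_{i+1}(2,1)\otimes\cF_{\gamma(e_i)}$ has $A=e^{\pi\ii(t_{i+1}-k_i)/2}=e^{-\pi\ii/(2t_i)}$.

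The categories generated by the last two objects are therefore braid-reversed equivalent. By \cite{CKM2}, we obtain a commutative canonical algebra
\[
\mathcal{A}_i=\bigoplus_{a\geq1}\cL_i(1,a)\otimes\cL_{i+1}(a,1)\otimes\cF_{(a-1)\gamma(e_i)}.
\]
Each component of its multiplication is a tensor product of a fusion morphism and its dual, so it is non-zero whenever the fusion rules allow. We regard $\mathcal{A}_i$ as an algebra in the ind-completion of the Deligne product of the $\cO_j$ and $\Rep V_\Lambda$. This is a braided tensor category of $R\otimes V_\Lambda$-modules \cite{CMY,McR3}.

For $i\neq j$, consider the monodromy between the $a$-th summand of $\mathcal{A}_i$ and the $b$-th summand of $\mathcal{A}_j$. By the balancing equation, the Virasoro factors contribute $(-1)^{(a-1)(b-1)}$ if $i$ and $j$ are adjacent, and $1$ otherwise. By Lemma~\ref{lem:gamma}, the lattice factor contributes the same sign. So the $\mathcal{A}_i$ centralize each other, and their tensor product is a commutative algebra. Its underlying object is $\mathcal{V}_N$, and all allowed components of its multiplication are non-zero.

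If $r\equiv\one+x\pmod2$ with $x\in\{0,1\}^n$, then the summand for $r$ has lowest weight $\frac14(Q(r)-n-|\gamma(x)|)$. This is an integer by Lemma~\ref{lem:gamma}, because $Q(r)-n\equiv Q(x)+2x\cdot K\one\pmod 4$ and $x\cdot K\one\equiv|\gamma(x)|\pmod2$. It is non-negative because $Q(r)-n\geq Q(x)$, and it tends to infinity with $r$. Thus $\mathcal{V}_N$ is a $\Z_{\geq0}$-graded VOA \cite{HKL,CMY}. A non-zero ideal contains one of the pairwise non-isomorphic summands, and multiplying this summand by itself gives the vacuum. So $\mathcal{V}_N$ is simple. Its contragredient is then a simple module containing $R\otimes V_\Lambda$, and hence is isomorphic to $\mathcal{V}_N$.
\end{proof}

For $x\in\F_2^n$, let $W^x=\bigoplus_{r\equiv\one+x}\cL(r)$, and put $W=W^0$. Then
\begin{equation}\label{eq:ext}
\mathcal{V}_N=\bigoplus_{x\in\F_2^n}W^x\otimes\cF_{\gamma(x)}.
\end{equation}
The argument just given shows that $W$ is a simple VOA. By \eqref{eq:wt}, it has CFT type and $W_1=0$, so it is self-contragredient \cite{Li}.

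We will need to apply the Ward identities of two adjacent Virasoro algebras separately. Let $\Phi=\Phi_{\one+ae_i}$, and let $\cY$ be an $R$-module intertwining operator. Put
\begin{equation}\label{eq:two}
\cY(\Phi;z,z')=\cY\bigl(e^{(z'-z)L^{(i+1)}_{-1}}\Phi,z\bigr),
\end{equation}
a formal series in $z'-z$. The commutator formula shows that \eqref{eq:two} is a primary field at $z$ for $\mathrm{Vir}_i$ and a primary field at $z'$ for $\mathrm{Vir}_{i+1}$. So the two singular vectors give one ordinary differential equation in $z$ and another in $z'$. A common solution is determined by finitely many derivatives at a point of the diagonal. It is therefore a sum of products of solutions of the two equations.

\section{$C_2$-cofiniteness}\label{sec:C2}

Write $\psi_i=\Phi_{\one+2e_i}\in W$, and let $\overline W=W/C_2(W)$ be Zhu's Poisson algebra \cite{Zh}.

\begin{Lemma}\label{lem:finite}
The algebra $\overline W$ is a finitely generated module over $\C[\omega_0,\ldots,\omega_N]$.
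\end{Lemma}
\begin{proof}
Let $r$ have odd positive entries, with $r_i\geq3$, and put $m=(K(r-\one))_i-2k_i+1$. A non-zero intertwining operator among simple highest weight Virasoro modules is non-zero on the three lowest weight spaces. So \eqref{eq:wt} and Proposition~\ref{prop:exist} give
\[
(\psi_i)_{(-m)}\Phi_{r-2e_i}\in\C^\times\Phi_r+\cL(r-2e_i)+\cL(r-4e_i),
\]
where the last term is absent if $r_i=3$. The space $C_2(W)$ is stable under all $L^{(j)}_{-l}$ with $l\geq1$. Thus if $m\geq2$, then $\cL(r)\subseteq C_2(W)+\cL(r-2e_i)+\cL(r-4e_i)$.

If no index has $r_i\geq3$ and $m\geq2$, then $Q(r-\one)\leq2\sum_ik_i(r_i-1)$, which holds for only finitely many $r$. By induction on $\sum_i r_i$, finitely many of the $\cL(r)$ span $\overline W$. The image of each is finitely generated over $\C[\omega_0,\ldots,\omega_N]$, because the Virasoro singular vectors are monic in $L_{-1}$.
\end{proof}

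\begin{Theorem}\label{thm:C2}
The VOAs $W$ and $\mathcal{V}_N$ are $C_2$-cofinite.
\end{Theorem}
\begin{proof}
Let $p\colon\overline W\to\C$ be an algebra homomorphism, and put $x_j=p(\omega_j)$. By Lemma~\ref{lem:finite} and the Nullstellensatz, $W$ will be $C_2$-cofinite if all $x_j$ vanish for every such $p$.

The derivation $\{\omega_j,\cdot\}$ preserves the minimal primes of $\overline W$ and kills every $\omega_i$. Each quotient by a minimal prime is algebraic over the image of $\C[\omega_0,\ldots,\omega_N]$, so the derivation vanishes there. Hence for $v\in W$,
\begin{equation}\label{eq:p}
p(L^{(j)}_{-2}v)=x_jp(v),\qquad p(L^{(j)}_{-m}v)=0\quad\text{for }m=1\text{ and }m\geq3.
\end{equation}

Fix $i$, and consider $F(z,z')=p(Y(\psi_i;z,z')\psi_i)$. This series is non-zero, and its derivatives restrict to Laurent polynomials on the diagonal because $p$ kills $C_2(W)$. Put $t=t_i^{-1}$, $x=x_i$ and $h=2t-1$. For $\mathrm{Vir}_i$, the vector $\psi_i$ has weight $h$ and is killed by
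\[
L_{-1}^3-2(h+1)L_{-2}L_{-1}+h(h+1)L_{-3}.
\]
By \eqref{eq:p}, the modes $L_{-1}$, $L_{-2}$, $L_{-3}$ on the second copy of $\psi_i$ act on $F$ as $-\partial_z$, as $x+hz^{-2}-z^{-1}\partial_z$, and as $2hz^{-3}-z^{-2}\partial_z$. With $\vartheta=z\partial_z$, we get
\begin{equation}\label{eq:third}
(\vartheta+2h)(\vartheta+h)(\vartheta-h-1)F=4tx\,z^2\vartheta F.
\end{equation}
The same equation holds in $z'$, with $t'=t_{i+1}$ and $x'=x_{i+1}$.

If $x=0$, then \eqref{eq:third} is regular singular. If $x\neq0$, its formal solutions at infinity have exponential factors $e^{yz}$ with $y\in\{0,\pm2\sqrt{tx}\}$, and the solution with $y=0$ is a power series in $z^{-1}$. We claim that \eqref{eq:third} is then irreducible over $\C(z)$. Its composition factors partition the three values of $y$, and this partition is invariant under $z\mapsto-z$. So if the equation were reducible, it would have a factor of rank one with $y=0$. That factor would have trivial local monodromy at infinity and at all non-zero points, and hence at $0$. This is impossible because the three exponents at $0$ are irrational.

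Now $F$ gives a non-zero rational solution of the tensor product of the two equations. Equivalently, it gives a non-zero morphism from either differential module to the dual of the other. If one of $x,x'$ is non-zero, the two modules must therefore have the same exponential factors. In all cases $tx=t'x'$, that is, $x_i=t_it_{i+1}x_{i+1}$. Since $\prod_it_i<1$, all $x_i$ vanish.

Thus $W$ is $C_2$-cofinite. So is $\mathcal{V}_N$, because \eqref{eq:ext} expresses it as a finite sum of simple $W\otimes V_\Lambda$-modules.
\end{proof}

From now on, a module is a grading-restricted generalized module. By Theorem~\ref{thm:C2} and \cite{Hu2}, $W$-modules have finite length and form a braided tensor category in the sense of \cite{HLZ}. The homogeneous components of a simple VOA graded by a finite abelian group are simple currents in such a category \cite{McR1}. Thus \eqref{eq:ext} is a simple current extension, and $W^x\boxtimes W^y\cong W^{x+y}$. The monodromy of $W^x$ with $W^y$ is $(-1)^{x\cdot Ky}$.

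\section{Some four-point functions}\label{sec:four}

For a $W$-module $M$, write $M^x=W^x\boxtimes M$. Since $W^{e_i}$ has order $2$, its monodromy with an indecomposable module is a sign. We say that $M$ has \emph{charge} $\kappa\in\F_2^n$ if this monodromy is $(-1)^{\kappa_i-k_i}$ for every $i$. Then $M^x$ has charge $\kappa+Kx$.

As an $R$-module, $M$ is a union of finite-length modules, and it is the direct sum of its \emph{blocks}. Here two simple highest weight $R$-modules belong to the same block if, for each $i$, their lowest $L_0^{(i)}$-weights are either equal or of the form $h_i(a,\pm b)$ with $a,b\in\Z_{>0}$. We say that a label $r$ \emph{occurs} in a module $M$ of charge $\kappa$ if $Kr\equiv\kappa\pmod2$ and the block of $h(r)$ in $M$ contains a non-zero vector of weight $h(r)$.

Let $M$ have charge $\kappa$. A \emph{primary pair} consists of non-zero spaces $U\subseteq M$ and $U'\subseteq M'$ of $R$-primary vectors that are in perfect duality, are stable under all $L_0^{(j)}$, and have a single joint generalized eigenvalue. For example, any joint generalized eigenspace in the lowest weight space of $M$ is part of a primary pair. Let $\mathbb{A}$ be the commutative local algebra of operators on $(U'\otimes U)^*$ generated by the $L_0^{(j)}$ acting on either factor. For $r$ with odd positive entries, put
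\[
B_r=\langle\,\cdot\,,Y_M(\Phi_r,1)\,\cdot\,\rangle\in(U'\otimes U)^*.
\]
Then $B_{\one}$ is the duality pairing. By the Ward identities, the matrix coefficient of any vector of $\cL(r)$ lies in $\mathbb{A}B_r$.

Fix $i$, and write $t=t_i^{-1}$ and $t'=t_{i+1}$, so that $t+t'=k_i$. Define operators on $U$ by
\[
\lambda^2=4tL_0^{(i)}+(t-1)^2,\qquad\lambda'^2=4t'L_0^{(i+1)}+(t'-1)^2,
\]
and let $\nu^2,\nu'^2$ be the same operators on $U'$. At weight $h(r)$, we choose the square roots of the eigenvalues to be
\begin{equation}\label{eq:lambda}
\lambda=r_it-r_{i-1},\qquad\lambda'=r_it'-r_{i+1},\qquad\text{so that}\quad\lambda+\lambda'=(Kr)_i.
\end{equation}
For $u\in\Z_{>0}^n$ with $u\equiv\one+e_i\pmod2$, we likewise put $\mu=u_it-u_{i-1}$ and $\mu'=u_it'-u_{i+1}$. These two numbers are irrational.

The isomorphism $W^{e_i}\boxtimes(W^{e_i}\boxtimes M)\cong M$ gives intertwining operators $\cY_1$ and $\cY_2$. Consider the $(U'\otimes U)^*$-valued function
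\[
G_u=\bigl(z(1-z)\bigr)^{\frac{t-1}2}\bigl(z'(1-z')\bigr)^{\frac{t'-1}2}
\bigl\langle\,\cdot\,,\cY_1(\Phi_u,1)\cY_2(\Phi_{\one+e_i};z,z')\,\cdot\,\bigr\rangle.
\]
The singular vector $L_{-1}^2-tL_{-2}$ gives the usual Belavin--Polyakov--Zamolodchikov equation in $z$. It is the hypergeometric equation, with coefficients in $\mathbb{A}$, whose exponents are
\begin{equation}\label{eq:exp}
\pm\tfrac\lambda2\ \text{ at }0,\qquad\pm\tfrac\mu2\ \text{ at }1,\qquad\tfrac12\pm\tfrac\nu2\ \text{ at }\infty.
\end{equation}
The primed equation holds in $z'$. Let $F_\pm$ and $F'_\pm$ be the Frobenius solutions at $1$, with exponents $\pm\mu/2$ and $\pm\mu'/2$. The product of $\cL(\one+e_i)$ and $\cL(u)$ in $W$ has exactly the two components $\cL(u\pm e_i)$, and each is a tensor product of Virasoro intertwining operators. So associativity of intertwining operators gives
\begin{equation}\label{eq:OPE}
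G_u=F_-(z)F'_-(z')\beta_-+F_+(z)F'_+(z')\beta_+,\qquad\beta_\pm\in\C^\times B_{u\pm e_i}.
\end{equation}

Let $C$ be the monodromy matrix around $0$ in the basis $(F_-,F_+)$, and define $C'$ similarly. The entries of $C$ are entire functions of $\lambda^2$ and $\nu^2$. By \eqref{eq:exp}, we have $\det C=1$, $\operatorname{tr}C=2\cos\pi\lambda$, and $e^{-\pi\ii\mu}C_{--}+e^{\pi\ii\mu}C_{++}=-2\cos\pi\nu$. Hence
\begin{equation}\label{eq:C}
\begin{gathered}
C_{--}=\frac{e^{\pi\ii\mu}\cos\pi\lambda+\cos\pi\nu}{\ii\sin\pi\mu},\qquad
C_{++}=-\frac{e^{-\pi\ii\mu}\cos\pi\lambda+\cos\pi\nu}{\ii\sin\pi\mu},\\
C_{-+}C_{+-}=\frac{\bigl(\cos\pi\mu+\cos\pi(\lambda+\nu)\bigr)\bigl(\cos\pi\mu+\cos\pi(\lambda-\nu)\bigr)}{\sin^2\pi\mu}.
\end{gathered}
\end{equation}
By the definition of charge, moving $z$ and $z'$ together around $0$ multiplies $G_u$ by $(-1)^{\kappa_i}$. Thus $\beta=\operatorname{diag}(\beta_-,\beta_+)$ satisfies $C\beta=(-1)^{\kappa_i}\beta(C'^{\,T})^{-1}$. The first row of this equation reads
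\begin{equation}\label{eq:mon}
C_{--}\beta_-=(-1)^{\kappa_i}C'_{++}\beta_-,\qquad
C_{-+}\beta_+=-(-1)^{\kappa_i}C'_{+-}\beta_-.
\end{equation}

\begin{Lemma}\label{lem:label}
The weight of a primary pair is $h(r)$ for some label $r$ with $Kr\equiv\kappa\pmod2$. If $r$ is non-integral, or $r=0$, or $r=\one$ with sign $+$, then every $L_0^{(j)}$ acts on $U$ as a scalar.
\end{Lemma}
\begin{proof}
Take $u=\one+e_i$. Then $\beta_-$ is a non-zero multiple of the duality pairing, so $\lambda^2\beta_-=\nu^2\beta_-$, and likewise with primes. Also $\mu+\mu'\in2\Z$. So \eqref{eq:C} and the first equation of \eqref{eq:mon} give
\begin{equation}\label{eq:cos}
\cos\pi\lambda=(-1)^{\kappa_i}\cos\pi\lambda'
\end{equation}
as operators on $U$.

Write $\lambda_i$ and $\lambda_i'$ to show the dependence on $i$. By definition, $\lambda_i'^2=t_{i+1}^2\lambda_{i+1}^2$. Going once around the cycle, \eqref{eq:cos} lets us choose square roots of the eigenvalues such that
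\begin{equation}\label{eq:rec}
\lambda_i-t_{i+1}\lambda_{i+1}=m_i\in\kappa_i+2\Z,\qquad\lambda_{i+n}=\epsilon\lambda_i,
\end{equation}
for some sign $\epsilon$. Let $r$ be the label of sign $\epsilon$ with $Kr=m$. The numbers $r_i/t_i-r_{i-1}$ also solve \eqref{eq:rec}. The homogeneous system has no non-zero solution, because $0<\prod_it_i<1$. So the weight is $h(r)$.

If $r$ is non-integral or $r=\one$, then no eigenvalue $\lambda_i$ is an integer. The operator $\lambda_i^2$ then has a unique square root with the chosen eigenvalue, and $\cos\pi\lambda$ is locally invertible there. So \eqref{eq:rec} holds for the operators. Their nilpotent parts solve the homogeneous system, and therefore vanish. If $r=0$, then $\kappa=0$, and $\cos\pi\lambda$ is locally invertible as a function of $\lambda^2$. In this case \eqref{eq:cos} gives $\lambda_i^2=t_{i+1}^2\lambda_{i+1}^2$ for all $i$, so $\lambda_i^2=0$.
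\end{proof}

\begin{Lemma}\label{lem:scalar}
Suppose a primary pair has weight $h(r)$, where $r$ is a non-integral label or $r=0$. Then for every $v\in W$, the form $\langle\,\cdot\,,Y_M(v,1)\,\cdot\,\rangle$ on $U'\otimes U$ is a scalar multiple of the duality pairing.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:label}, $\mathbb{A}=\C$, and we may take $\nu=\lambda$. By \eqref{eq:C}, $C_{-+}$ can vanish only if one of
\[
\mu\pm2\lambda=(u_i\pm2r_i)t-(u_{i-1}\pm2r_{i-1})
\]
is an odd integer. Since $u_i$ is even and positive and $u_{i-1}$ is odd, this would force $r_i\in\Z\setminus\{0\}$ and $r_{i-1}\in\Z$, contrary to hypothesis. So the second equation of \eqref{eq:mon} gives $B_{u+e_i}\in\C B_{u-e_i}$ for all $i$ and $u$. By induction, all the forms $B_s$ are multiples of $B_{\one}$.
\end{proof}

The next lemma moves labels from $M$ to the modules $M^{e_i}$.

\begin{Lemma}\label{lem:move}
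Suppose a primary pair has weight $h(r)$, where $r$ is a label with $Kr\equiv\kappa\pmod2$ and $r_it-r_{i-1}\notin\Z$. Assume that $r-e_i$ does not occur in $M^{e_i}$. Then:
\begin{enumerate}
\item We have $r_i=1$, and $r_{i-1}$ and $r_{i+1}$ are positive integers.
\item We have $B_{u+e_i}(\,\cdot\,,w)=0$ for all $u$ as above and all joint eigenvectors $w\in U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix a joint eigenvector $w$, so that $\lambda$ and $\lambda'$ are the non-integral scalars \eqref{eq:lambda}. Let $f_\pm$ and $f'_\pm$ be the Frobenius solutions at $0$. The products $f_\pm f'_\mp$ do not have monodromy $(-1)^{\kappa_i}$, so they do not appear in $G_u(\,\cdot\,,w)$. The term $f_-f'_-$ comes from the block of $h(r-e_i)$ in $M^{e_i}$, and its leading coefficient factors through the vectors of weight $h(r-e_i)$. So it is absent as well, and $G_u(\,\cdot\,,w)=f_+f'_+\alpha$ for some $\alpha\in(U')^*$.

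Write $f_+=aF_-+bF_+$ and $f'_+=a'F'_-+b'F'_+$ with coefficients in $\mathbb{A}$. Comparing with \eqref{eq:OPE}, evaluated at $w$, we find
\[
aa'\alpha=\beta_-,\qquad ab'\alpha=a'b\alpha=0,\qquad bb'\alpha=\beta_+.
\]
Modulo the maximal ideal of $\mathbb{A}$, we have a scalar equation with $\nu=\pm\lambda$. If $f_+$ is proportional to $F_s$ there, for a sign $s$, then it equals $z^{\lambda/2}(1-z)^{s\mu/2}$ times a polynomial of some degree $d\geq0$. Since $\mu$ is irrational, comparison with the exponents at infinity gives
\begin{equation}\label{eq:Fuchs}
-s\mu-2\lambda=2d+1.
\end{equation}

For $u=\one+e_i$, we have $\beta_-\neq0$ and $b\beta_-=b'\beta_-=0$. Thus $b$ and $b'$ lie in the maximal ideal, and \eqref{eq:Fuchs} holds with $s=-$ and $\mu=2t-1$. This gives $r_i=1$ and $r_{i-1}=d+1$. The primed equation gives the same conclusion for $r_{i+1}$, proving (1).

For general $u$, the number $-\mu-2\lambda\in-(u_i+2)t+\Z$ is irrational. So \eqref{eq:Fuchs} fails for $s=+$, and $a$ is invertible. Then $b'\alpha=0$, and hence $\beta_+=0$. This proves (2).
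\end{proof}

\section{Simple modules and rationality}\label{sec:rat}

We say that a module has \emph{residue} $r$ if, for every $i$, all its $\mathrm{Vir}_i$-composition factors have lowest weights $h_i(a,b)$ with $(a,b)\equiv\pm(r_{i-1},r_i)\pmod{2\Z^2}$. This condition depends only on blocks. The singular vector of $\cL_i(a,b)$ imposes a standard restriction on fusion \cite{FF,FZ}: an intertwining operator can take a highest weight module of weight $h_i(\alpha,\alpha')$ only to blocks of weights $h_i(\alpha+a',\alpha'+b')$ with $(a',b')\equiv(a-1,b-1)\pmod{2\Z^2}$. So the blocks of a $W$-module with a given residue form a $W$-module direct summand. Moreover, if $M$ has residue $r$, then $M^x$ has residue $r+x$.

Applying Lemma~\ref{lem:label} to its lowest weight space, we see that every indecomposable $W$-module has a residue which is a label. We call the module \emph{integral} if this label is integral, and \emph{generic} otherwise. We use the same words for direct sums of such modules.

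\begin{Proposition}\label{prop:generic}
Every generic $W$-module is semisimple. A simple generic module is, as an $R$-module, the direct sum of the simple Verma modules of weights $h(r)$, where $r$ runs once through a class $\rho$ of non-integral labels modulo $2\Z^n$. It is determined up to isomorphism by $\pm\rho$.
\end{Proposition}
\begin{proof}
Let $M$ be generic, with a fixed charge and residue. All Verma modules in its blocks are simple. So each block is generated by its primary vectors, and these form a primary pair with the corresponding vectors of $M'$. By Lemma~\ref{lem:label}, $M$ is a direct sum of simple Verma modules whose weights are given by labels.

Let $r$ and $\tilde r$ be two labels occurring in $M$. For each $j\in\Z$, there is a unique sign $s_j$ such that $(\tilde r_{j-1},\tilde r_j)\equiv s_j(r_{j-1},r_j)\pmod{2\Z^2}$. If $s_i\neq s_{i+1}$, then $r_i\in\Z$, and $(K\tilde r)_i\equiv(Kr)_i\pmod2$ forces $r_{i+1}\in\Z$. This is impossible, so $\pm\tilde r$ lies in $\rho=r+2\Z^n$.

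Conversely, let $r$ occur in a submodule $E\subseteq M$. Lemma~\ref{lem:move}(1), applied to $r$ and to $-r$, shows that $r\pm e_i$ occur in $E^{e_i}$. Repeating this, we find that $r\pm2e_i$ occur in $E$. Thus all of $\rho$ occurs in every non-zero submodule of $M$.

Let $w\neq0$ be a primary vector of weight $h(r)$. The submodule $W\cdot w$ is spanned by the vectors $v_{(m)}w$. So by Lemma~\ref{lem:scalar}, its primary vectors of weight $h(r)$ are the multiples of $w$. Every non-zero submodule of $W\cdot w$ therefore contains $w$, and $W\cdot w$ is simple. This proves semisimplicity. It also proves the decomposition, since distinct elements of $\rho$ have distinct weights. Finally, two simple modules with the same $\rho$ have the same charge and residue. A sum of primary vectors of weight $h(r)$, one from each, generates a simple submodule of their direct sum that projects onto both. So they are isomorphic.
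\end{proof}

\begin{Proposition}\label{prop:integral}
There is at most one simple $W$-module $\Omega$ in which the label $0$ occurs. Every simple integral module is isomorphic to some $W^x$ or $\Omega^x$. A module whose composition factors all have the form $W^x$ is semisimple.
\end{Proposition}
\begin{proof}
The weight $h(0)$ is the smallest possible in every coordinate, so its vectors form the lowest weight space of any module that contains them. Such an indecomposable module has charge $0$ by \eqref{eq:cos}. Applying Lemma~\ref{lem:scalar} to the direct sum of two simple modules of this kind, we see that the Zhu algebra acts on both lowest weight spaces by the same character. So the two modules are isomorphic.

Now let $M$ be simple and integral, and let $m_0$ be the least conformal weight in all the $M^x$. Call a label \emph{low} if it occurs in some $M^x$ and its conformal weight \eqref{eq:wt} is less than $m_0+1$. The weights of the simple module $M^x$ are congruent modulo $\Z$. So low labels occur in lowest weight spaces, where Lemma~\ref{lem:move} applies at every index with $r_i\neq0$.

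Let $r$ be a low label other than $0$ and the constant sequences $\pm\one$. We claim that some $|r_i|$ can be decreased by $1$ to give a low label without increasing $Q$. Let $d=\max_i|r_i|$; after changing sign, we may assume that $r$ takes the value $d$. Note that
\begin{equation}\label{eq:step}
Q(r-e_i)-Q(r)=k_i-2(Kr)_i.
\end{equation}
If $r$ is not constant, choose $i$ such that $r_i=d$ and one of $r_{i\pm1}$ is smaller. Then $(Kr)_i\geq k_i-1$, so \eqref{eq:step} is at most $2-k_i\leq0$. If $r$ is constant, then $d\geq2$, and for $i=0$ the quantity \eqref{eq:step} is at most $8-3k_0<0$. In both cases the conclusion of Lemma~\ref{lem:move}(1) fails. Hence $r-e_i$ occurs, and it is low, as claimed.

This descent ends at $0$ or $\pm\one$, and it ends at $0$ if the initial label has a zero entry. If $0$ is low, then some $M^x$ is $\Omega$. Otherwise, no low label has a zero entry, the label $\one$ is low, and $m_0=0$. Replace $M$ by the module $M^x$ in which $\one$ occurs. The labels of its lowest weight space have odd entries and satisfy $Q(r)=n$, so they equal $\pm\one$. By Lemma~\ref{lem:label}, all $L_0^{(j)}$ vanish on this space. By \eqref{eq:step}, the label $\one-e_i$ has weight $1-k_i/4<1$. It has a zero entry, so it cannot occur in $M^{e_i}$. Lemma~\ref{lem:move}(2) now gives $B_s=0$ for all $s\neq\one$. Thus the Zhu algebra acts on the lowest weight space of $M$ as it does on the vacuum vector, and $M\cong W$.

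For the last assertion, tensoring with simple currents reduces us to an extension with quotient $W$ and submodule $W^x$. Such a module is semisimple over $R$, since the categories $\cO_i$ are semisimple. So the vacuum lifts to a vector killed by $L_{-1}$, and this vector generates a copy of $W$ \cite{Li}.
\end{proof}

We have not yet excluded extensions between the modules $W^x$ and $\Omega^y$. For this we pass to $\mathcal{V}_N$ and use the following criterion.

\begin{Theorem}[{\cite[Main Theorem 3]{McR2}}]\label{thm:McRae}
Let $V$ be a $\Z_{\geq0}$-graded, simple, self-contragredient, $C_2$-cofinite VOA. If its Zhu algebra is semisimple, then $V$ is rational and $\Rep V$ is a modular tensor category.
\end{Theorem}

\begin{Theorem}\label{thm:rational}
The VOAs $\mathcal{V}_N$ and $W$ are rational.
\end{Theorem}
\begin{proof}
Since \eqref{eq:ext} is a finite simple current extension, a $\mathcal{V}_N$-module is semisimple if and only if it is semisimple over $W\otimes V_\Lambda$. Let $U$ be a finite-dimensional indecomposable module for the Zhu algebra of $\mathcal{V}_N$. It is the lowest weight space of an indecomposable module $E$ which it generates. Write $E=\bigoplus_\xi E_\xi\otimes\cF_\xi$, where the $E_\xi$ are $W$-modules. The generic and integral parts of $E$ are $\mathcal{V}_N$-submodules, so only one is non-zero. We show that $U$ is simple in each of three cases.

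If $E$ is generic, it is semisimple by Proposition~\ref{prop:generic}.

Suppose that $E$ is integral and has no vector of weight $h(0)$. Its set of $W$-composition factors is stable under tensoring with the $W^x$, so it contains no $\Omega^x$. Then $E$ is semisimple by Proposition~\ref{prop:integral}.

Suppose finally that some $E_\xi$ has a vector of weight $h(0)$. Since $E$ is an untwisted $\mathcal{V}_N$-module, the charge of $E_\xi$ satisfies $\kappa_i-k_i\equiv\gamma(e_i)\cdot\xi$. Here $\kappa=0$ and $k_i\equiv|\gamma(e_i)|\pmod2$. As $\gamma$ is surjective, $\xi=(1,\ldots,1)$, so $\cF_\xi$ contains $e^\varrho$. This vector has strictly the least weight in $\bigoplus_{\xi'}\cF_{\xi'}$. Hence $U=U_0\otimes e^\varrho$, where $U_0$ is the generalized weight space of weight $h(0)$ in $E_\xi$. By Lemma~\ref{lem:scalar}, the zero modes of $W\otimes V_\Lambda$ act on $U$ as scalars. The other summands of \eqref{eq:ext} change the residue, so their zero modes vanish on $U$. Thus $\dim U=1$.

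It follows that the Zhu algebra of $\mathcal{V}_N$ is semisimple, and $\mathcal{V}_N$ is rational by Theorem~\ref{thm:McRae}. Now let $M$ be an indecomposable integral $W$-module. By Lemma~\ref{lem:label}, its charge is $Kr$ for an integral label $r$. So $M^x$ has charge $K\one$ for $x\equiv r+\one$, which means that it has trivial monodromy with every $W^y$. Then $M^x\otimes V_\Lambda$ induces to a $\mathcal{V}_N$-module which contains it \cite{CKM1}, and so $M$ is semisimple. Together with Proposition~\ref{prop:generic}, this shows that all $W$-modules are semisimple. Hence the Zhu algebra of $W$ is semisimple, and $W$ is rational.
\end{proof}

\section{Relations with the Asaeda--Haagerup center}\label{sec:mod}

We now know that $W$ is strongly rational, that is, simple, self-contragredient, rational, $C_2$-cofinite and of CFT type. For a $W$-module $M$, put
\[
\ch_M(\tau_0,\ldots,\tau_N)=\operatorname{tr}_M\prod_ie^{2\pi\ii\tau_i(L_0^{(i)}-c_i/24)}.
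\]
The eigenvalues of each $L_0^{(i)}$ are real and bounded below, so this converges when all $\tau_i$ lie in the upper half-plane. By Krauel and Miyamoto \cite{KM}, the simultaneous substitution $\tau_i\mapsto-1/\tau_i$ acts on these functions by Zhu's matrix $S^W$. By Huang \cite{Hu1}, $S^W$ is symmetric and is proportional to the Hopf link matrix of $\Rep W$.

Let $A_\epsilon$ be the group of labels of sign $\epsilon$ modulo $2\Z^n$. It has order $2^n|D_\epsilon|$, and its $2$-torsion subgroup is $\F_2^n$. For $\rho\in A_\epsilon$, define
\[
\Theta^\epsilon_\rho=\Theta^\epsilon_{-\rho}=\sum_{r\in\rho}\prod_i\frac{1}{\eta(\tau_i)}\exp\Bigl(\pi\ii\tau_i\frac{(r_{i-1}t_i-r_i)^2}{2t_i}\Bigr).
\]
Poisson summation gives
\begin{equation}\label{eq:Poisson}
\Theta^\epsilon_\rho(-1/\tau_0,\ldots,-1/\tau_N)=|A_\epsilon|^{-1/2}\sum_{\rho'\in A_\epsilon}e^{\pi\ii\rho\cdot K\rho'}\,\Theta^\epsilon_{\rho'}(\tau_0,\ldots,\tau_N).
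\end{equation}
Every class contains a label $r$ with no zero entries, and for such a label, $h(r)$ determines both $\epsilon$ and $\pm r$. So the functions indexed by distinct pairs $(\epsilon,\pm\rho)$ are linearly independent.

\begin{Proposition}\label{prop:char}
The simple $W$-modules are $W^x$ and $\Omega^x$ for $x\in\F_2^n$, together with one module $M_\rho^\epsilon$ for each pair $\pm\rho$ in $A_\epsilon\setminus\F_2^n$. Their characters are
\[
\ch_{W^{x+\one}}=\tfrac12(\Theta_x^+-\Theta_x^-),\qquad
\ch_{\Omega^x}=\tfrac12(\Theta_x^++\Theta_x^-),\qquad
\ch_{M_\rho^\epsilon}=\Theta_\rho^\epsilon.
\]
\end{Proposition}
\begin{proof}
The character of $\cL_i(a,b)$ is the difference of the Verma characters at $(a,b)$ and $(a,-b)$. The product of these differences around the cycle is even in each $r_i$ and vanishes if some $r_i=0$. So we may sum over all integer vectors $r\equiv x$ and divide by $2^n$. Expanding the product gives $2^{n-1}$ copies of $\Theta_x^+$ and $2^{n-1}$ copies of $-\Theta_x^-$, according to the parity of the number of sign changes. This proves the first formula. The third is Proposition~\ref{prop:generic}, for those $\rho$ for which a module exists.

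Apply \eqref{eq:Poisson} to $\ch_W$. Every $\Theta_\rho^\epsilon$ appears with a non-zero coefficient, so all the modules $M_\rho^\epsilon$ exist. The part of residue $x\in\F_2^n$ is
\[
\pm\tfrac12\bigl(|A_+|^{-1/2}\Theta_x^+-|A_-|^{-1/2}\Theta_x^-\bigr).
\]
This is not a multiple of $\ch_{W^{x+\one}}$, because $|A_+|\neq|A_-|$. By Proposition~\ref{prop:integral}, $\Omega$ therefore exists, and $\ch_{\Omega^x}=a\Theta_x^++b\Theta_x^-$ with $a+b\neq0$. In particular, the characters of the simple modules are linearly independent, and
\[
\Theta_x^+=\frac{\ch_{\Omega^x}+2b\ch_{W^{x+\one}}}{a+b}.
\]
Take any $M=M_\rho^+$. By \eqref{eq:Poisson}, the symmetry $S^W_{M,W^{x+\one}}=S^W_{W^{x+\one},M}$ says that $2b/(a+b)=1$. The symmetry $S^W_{M,\Omega^x}=S^W_{\Omega^x,M}$ says that $1/(a+b)=2a$. Since characters have non-negative coefficients, $a=b=\frac12$.
\end{proof}

We can now prove our main theorem.

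\begin{Theorem}\label{thm:main}
Let $N\in4\Z_{>0}$.
\begin{enumerate}
\item The VOA $\mathcal{V}_N$ is simple, self-contragredient, $\Z_{\geq0}$-graded, rational and $C_2$-cofinite, with central charge $-10N$. Its module category is a modular tensor category of rank $N^2+6$ with modular data $\mathbf{M}_N\bigl(N^2/2,\,1/\sqrt{N^2+1}\bigr)$.
\item The subalgebra $\mathcal{W}_N=\bigoplus_{z\in Z}W^z$ is a strongly rational VOA of central charge $-5(N+1)$. There is a ribbon equivalence $\Rep\mathcal{W}_N\cong\Rep\mathcal{V}_N\boxtimes\mathcal{P}$, where $\mathcal{P}$ is a pointed modular category of rank $2^{N-1}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Only the modular data remains to be found. Let $\mathcal{C}\subseteq\Rep W$ be the centralizer of the $W^x$, that is, the category of modules of charge $K\one$. The classes in $A_\epsilon$ with this charge are $\one+2g$ for $g\in D_\epsilon$. So the simple objects of $\mathcal{C}$ are $W^z$ and $\Omega^{\one+z}$ for $z\in Z$, together with $M^\epsilon_{\one+2g}$ for the pairs $\pm g$ in $D_\epsilon\setminus D_\epsilon[2]$. By \eqref{eq:wt}, the twist of $M^\epsilon_{\one+2g}$ is $e^{2\pi\ii Q(g)}$, and the other twists are $1$.

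Inducing $M\otimes V_\Lambda$ to $\mathcal{V}_N$ defines a ribbon functor $I\colon\mathcal{C}\to\Rep\mathcal{V}_N$ \cite{CKM1}, with
\[
\operatorname{Hom}(I(M),I(E))\cong\bigoplus_{z\in Z}\operatorname{Hom}(M,E^z).
\]
Since $\gamma$ is surjective, every simple $\mathcal{V}_N$-module is a summand of some $I(M)$. The element $z\in Z$ sends $g$ to $g+z/2$. So it fixes $M^\epsilon_{\one+2g}$ exactly when $z=0$ or $2g=z/2$. Using Lemma~\ref{lem:disc}, we obtain simple modules $\mathbf1=I(W)$, $\Pi=I(\Omega^{\one})$, $X_g$ and $Y_l$ from the free orbits. Each $f\in H$ of order $2$ gives an orbit with stabilizer $\{0,z_f\}$, and the induced module splits as $X_f^+\oplus X_f^-$. The three elements $z_f$ are distinct. This gives the simple modules and the matrix $T$.

Let $S$ be the Hopf link matrix of $\Rep\mathcal{V}_N$, scaled so that $S_{\mathbf1,\mathbf1}$ is as in \eqref{eq:S} with $\delta=(N^2+1)^{-1/2}$. The characters of $\F_2^n$ act on $\mathcal{V}_N$ by automorphisms, and the induced permutations of simple modules commute with $S$ and $T$. A character fixes every $I(M)$, and it exchanges $X_f^+$ and $X_f^-$ exactly when it is non-trivial on $z_f$. Hence $S$ preserves each of the three lines $\C(X_f^+-X_f^-)$ in the complexified Grothendieck group, as well as the span of the $I(M)$.

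The functor $I$ preserves Hopf links. For $\rho=\one+2g$ and $\rho'=\one+2g'$, the kernel in \eqref{eq:Poisson} is $(-1)^ne^{2\pi\ii b(g,g')}$. So Proposition~\ref{prop:char} identifies $S$ on the span of the $I(M)$ with the direct sum of the unitary Fourier transforms on the even functions on $H$ and on $\Gamma$. Explicitly, if $[g]$ denotes the delta function at $g$, the identification is
\begin{gather*}
\frac{\Pi+\mathbf1}{\sqrt2}\mapsto[0_H],\qquad
X_g\mapsto\frac{[g]+[-g]}{\sqrt2},\qquad
\frac{X_f^++X_f^-}{\sqrt2}\mapsto[f],\\
\frac{\Pi-\mathbf1}{\sqrt2}\mapsto[0_\Gamma],\qquad
Y_l\mapsto\frac{[l]+[-l]}{\sqrt2}.
\end{gather*}
In particular, $S^2=1$ on this span, so $S$ is the normalized $S$-matrix.

In any modular category, $(ST)^3$ is a scalar multiple of $S^2$. On the functions on $H$, this scalar is the normalized Gauss sum of $xy/N$, which is $1$. Now $T=1$ on $X_f^+-X_f^-$, so the eigenvalue $s$ of $S$ on this vector satisfies $s^3=s^2$. Thus $s=1$. Together with the Fourier transforms, this gives all the entries in \eqref{eq:S}.

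(2) The algebra $\mathcal{W}_N$ is a finite simple current extension of $W$, and it has CFT type by \eqref{eq:wt}. So it is strongly rational. The modules induced from the $W^x$ form a pointed subcategory $\mathcal{P}$ with group $\F_2^n/Z$, which is modular by Lemma~\ref{lem:gamma}. By \cite{Mu}, $\Rep\mathcal{W}_N\cong\mathcal{P}'\boxtimes\mathcal{P}$, where $\mathcal{P}'$ is the centralizer of $\mathcal{P}$. By \eqref{eq:ext}, $\mathcal{V}_N$ is the extension of $\mathcal{W}_N\otimes V_\Lambda$ by a Lagrangian subgroup of $\mathcal{P}\boxtimes\Rep V_\Lambda$. Therefore $\Rep\mathcal{V}_N\cong\mathcal{P}'$.
\end{proof}

\begin{Corollary}\label{cor:AH}
The modular data of the rational $C_2$-cofinite VOA $\mathcal{V}_4$, of central charge $-40$, is Galois conjugate to that of the Asaeda--Haagerup center. In particular, the fusion ring of $\mathcal{V}_4$ is isomorphic to the fusion ring of this center.
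\end{Corollary}
\begin{proof}
Let $\sigma$ fix $\ii$ and send $e^{2\pi\ii/17}$ to its $14$-th power. Since $14$ is not a square modulo $17$, we have $\sigma(\sqrt{17})=-\sqrt{17}$. Also $3\cdot14\equiv8\pmod{17}$. So $\sigma$ sends $\mathbf{M}_4(3,-1/\sqrt{17})$ to $\mathbf{M}_4(8,1/\sqrt{17})$, and we apply Theorems~\ref{thm:GI} and~\ref{thm:main}. The fusion coefficients are integers given by the Verlinde formula, so $\sigma$ does not change them.
\end{proof}

\begin{Corollary}\label{cor:series}
For every $N\in4\Z_{>0}$, there is a pseudo-unitary modular tensor category with modular data $\mathbf{M}_N(a,-1/\sqrt{N^2+1})$ for some unit $a$. For $N=4$, we may take the Asaeda--Haagerup modular data.
\end{Corollary}
\begin{proof}
The integer $N^2+1$ is a non-square, is congruent to $1$ modulo $4$, and is prime to $N$. So some automorphism of $\C$ fixes the $N$-th roots of unity and negates $\sqrt{N^2+1}$. Conjugate $\Rep\mathcal{V}_N$ by this automorphism, using an extension of $\sigma^{-1}$ when $N=4$. For $\delta<0$, the row of \eqref{eq:S} indexed by $\mathbf1$ is positive, so all dimensions are positive.
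\end{proof}

\section{Conclusion and outlook}

We have shown that the fusion rules of the Asaeda--Haagerup center, and a Galois conjugate of its modular data, come from a rational $C_2$-cofinite VOA, and that this VOA begins an infinite series. The algebra $\mathcal{V}_N$ is not of CFT type, since the shifted lattice algebra already has extra vectors of weight zero. Its subalgebra $\mathcal{W}_N$ is of CFT type, at the cost of a pointed factor. We do not know whether this factor can be removed while keeping CFT type.

Two further problems remain. The first is to decide whether $\Rep\mathcal{V}_4$ is ribbon equivalent to a Galois conjugate of the Asaeda--Haagerup center. A natural step would be to construct a holomorphic extension of $\mathcal{V}_4$ and compare the resulting fusion category with those of \cite{GIS}. The second is to find a unitary realization. Since $\Pi$ has lowest weight $-N/2$, the effective central charge of $\mathcal{V}_4$ is $8$, the same as the central charge of the unitary Haagerup VOAs. It would be interesting to know whether a unitary Asaeda--Haagerup VOA exists at this central charge.

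\end{document}
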